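\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\parskip\smallskipamount

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intro}{Theorem}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IC}{\mathbb C}
\newcommand{\IH}{\mathbb H}
\newcommand{\dx}{\mathrm d}
\newcommand{\Zeta}{\mathcal Z}
\newcommand{\base}{\mathcal B}
\newcommand{\cyl}{\mathcal S}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the Selberg Zeta function of degenerating surfaces:\\
a short proof of Schulze's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

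\begin{abstract}
Let finitely many geodesics of a geometrically finite hyperbolic surface be
pinched, and remove their factors from the Selberg Zeta function. Schulze
proved that what remains tends to the Zeta function of the limit surface on
$\re(s)>1/2$. We give a short proof by normal families. A resolvent identity
and the Cauchy-Schwarz inequality bound the logarithmic derivative by a
multiple of $1/\abs{\im(s)}$, and subharmonicity turns this into a locally
uniform bound for the function itself. Convergence of the small eigenvalues and
of the resolvent is not used, but follows.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
By a \emph{degenerating sequence} $Y_n=(M,g_n)$ we mean a sequence of complete
hyperbolic metrics on an oriented surface $M$, of finite type and negative
Euler characteristic, with two properties:
\begin{itemize}
\item Finitely many disjoint simple closed curves $c_i$ are geodesics for every
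$g_n$, and their lengths $\ell_n(c_i)$ tend to $0$.
\item The $g_n$ converge smoothly on compact subsets of
$M\setminus\bigcup_i c_i$, and the limit metric makes this set a complete
hyperbolic surface $Y_\infty$.
\end{itemize}
Cusps and funnels are allowed, and the $c_i$ may bound funnels. The spectral
theory of such sequences was developed by Wolpert \cite{wolpert},
Colbois-Courtois \cite{cc} and Hejhal \cite{hejhal}, among others.

The Selberg Zeta function of a geometrically finite surface $Y$ is
\begin{equation*}
\Zeta_Y(s)=\prod_c\Zeta_{\ell(c)}(s),\qquad
\Zeta_l(s)=\prod_{k=0}^\infty\bigl(1-e^{-(s+k)l}\bigr)^2,
\end{equation*}
with one factor for each unoriented primitive closed geodesic $c$. We take for
granted the classical facts about a single surface: the product converges
absolutely for $\re(s)>1$, it extends holomorphically to $\re(s)>1/2$, and its
order of vanishing at a point $s$ of this half-plane is the multiplicity of
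$s(1-s)$ as an eigenvalue of the Laplacian. See \cite{hejhal-book,guillope} and
\cite[thm.~1.1]{bjp}. Our subject is the main result of Schulze \cite{schulze}.

\begin{intro}[Schulze]
For every degenerating sequence,
$\Zeta_{Y_n}/\prod_i\Zeta_{\ell_n(c_i)}\to\Zeta_{Y_\infty}$ locally uniformly on
$\re(s)>1/2$.
\end{intro}

This had been conjectured by Wolpert, and was known for $\re(s)>1$ from
\cite{hejhal} and near $s=1$ from \cite{wolpert}. We prove it in Schulze's
general form, as continuity on a space of Fenchel-Nielsen parameters in which
any of the lengths may vanish (theorem \ref{main}). For later work we refer to
Avdispahi\'c-Jorgenson-Smajlovi\'c \cite{ajs} on manifolds of finite volume,
and to Stan \cite{stan} and Anghel-Moroianu-Stan \cite{ams} on the analogue for
the Dirac operator.

Schulze assembles the resolvent from those of auxiliary surfaces by meromorphic
Fredholm theory. He proves that a relative resolvent converges in trace norm,
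which requires delicate estimates on thin cylinders. The point of the present
text is that no operator needs to converge. By Vitali's theorem, convergence of
the Euler products for real $s>1$ is enough, once there is a bound like the
following one.

\begin{intro}
Let $Y$ be composed of funnels and $m$ pairs of pants with boundary lengths at
most $L$, and let $\Zeta^*$ be $\Zeta_Y$ without the factors of the pants
curves. On each compact subset $Q$ of $\re(s)>1/2$ we have
$\abs{\Zeta^*}\le e^{Bm}$, where $B$ depends only on $L$ and $Q$.
\end{intro}

To prove it, we compare the resolvent kernel of $Y$ on a collar, cusp or funnel
with that of the corresponding cylinder. Their difference is an integral over
annuli in the thick part, where elliptic estimates are uniform. It follows that
the logarithmic derivative of $\Zeta^*$ is controlled by the \emph{operator
norm} of the resolvent, which is $\mathrm O(1/\abs{\im(s)})$ by
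self-adjointness. The resulting bound for $\log\abs{\Zeta^*}$ has an integrable
singularity on the real axis, and the mean value inequality removes it. So
nothing has to be known about small eigenvalues.

Several ingredients are borrowed. The comparison with cylinders, our
coordinates on them and the first of the three estimates in proposition
\ref{logder} are found in \cite{schulze}. Lemma \ref{identity} is the usual
geometric resolvent identity, which also underlies the parametrices in
\cite{guillope,schulze}, and lemma \ref{square} is the standard way of bounding
a kernel by duality. The unfolding of the kernel is Selberg's, in the form used
in \cite{patterson,bjp}, and the treatment of the Euler product goes back to
\cite{hejhal}. Normal families were combined with Wolpert's bound near $s=1$ by
Freixas i Montplet \cite{freixas}. Our use of subharmonicity is the easiest
case of a classical device, see Domar \cite{domar}. What we add is the uniform
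bound on the whole half-plane, obtained without trace class theory.

Section \ref{geometry} contains two lemmas of hyperbolic geometry, and section
\ref{resolvent} the estimate for the logarithmic derivative. Both theorems are
proved in section \ref{applications}, where we also recover the convergence of
the resolvent. No result of \cite{schulze} is used. Its results on Eisenstein
functions and on the half-plane $\re(s)<1/2$ are not treated here.

\section{Geometry of the surfaces}\label{geometry}
Fix a graph with $m$ trivalent vertices, in which an edge may have one free
end. Let $\base$ be the space of labellings $\lambda=(\ell,\tau)$ of its edges
$d$ by lengths $\ell(d)\in[0,\infty)$ and twists $\tau(d)\in\IR$. The surface
$Y(\lambda)$ is made of one hyperbolic pair of pants for each vertex, with
boundary lengths $\ell(d)$, where length $0$ means a cusp. Along an edge of
positive length we glue with a twist of $\tau(d)$ full turns, or attach a
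funnel if the edge has a free end. The surface may be disconnected.

The geodesics along which we glued are the \emph{pants curves}. All other
unoriented primitive closed geodesics are called \emph{essential}. Their Euler
product is
\begin{equation*}
\Zeta^*_\lambda:=\Zeta_{Y(\lambda)}\Big/\prod_{\ell(d)>0}\Zeta_{\ell(d)},
\end{equation*}
which is holomorphic on $\re(s)>1/2$ because $\Zeta_l$ has no zeros there. In
\cite{schulze}, as in our introduction, a pinched funnel survives as a separate
parabolic cylinder. Such a component has no closed geodesics, and we omit it.

\subsection{Cylinders and the thick part}\label{cylinders}
Let $Y=Y(\lambda)$, and let $L>0$ be an upper bound for the $\ell(d)$. Each
unoriented primitive closed geodesic and each cusp determines a conjugacy class
of maximal cyclic subgroups in the fundamental group of its component, and each
such class arises exactly once. The associated covering space is a cylinder $C$
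with metric
\begin{equation*}
(\ell^2+a^2)\,\dx x^2+(\ell^2+a^2)^{-1}\dx a^2,\qquad x\in\IR/\IZ,
\end{equation*}
and area element $\dx x\,\dx a$. Here $a\in\IR$ for a geodesic of length
$\ell$, while $\ell=0$ and $a>0$ for a cusp. The geodesic loop at $(x,a)$ with
winding number $k\ne0$ has a length $d_k(a)$ given by
\begin{equation}\label{loop}
\sinh\frac{d_k(a)}2=\frac{\sinh(\abs k\ell/2)}{\ell}\sqrt{\ell^2+a^2}
\ \ge\ \frac{\abs{ka}}2 .
\end{equation}
Quotients like this one are extended to $\ell=0$ by continuity.

Let $\cyl$ be the set of the at most $3m$ cylinders that belong to pants curves
and cusps. For $C\in\cyl$ and $h>0$ put $C(h)=\{\abs a<h\}$. If the pants curve
bounds a funnel, we let the funnel be $\{a<0\}$ and put $C(h)=\{a<h\}$ instead.
Define
\begin{equation*}
b=\frac{L}{4\sinh(L/2)}\le\frac12,\qquad \epsilon=\frac b{6(L+2)}.
\end{equation*}
By the collar theorem \cite[ch.~3, 4]{buser}, the three regions
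$\abs a<\ell/\sinh(\ell/2)$ at the ends of a pair of pants are embedded and
disjoint. So the covering maps identify the $C(4b)$, $C\in\cyl$, with disjoint
open subsets of $Y$. The \emph{thick part}
\begin{equation*}
K=Y\setminus\bigcup_{C\in\cyl}C(b)
\end{equation*}
lies in the union of the pairs of pants, so its area is at most $2\pi m$.

\begin{lem}\label{thick}
A path in $C\in\cyl$ along which $\abs a$ crosses a subinterval of $[0,4b]$ of
length $b$ has length at least $6\epsilon$. The injectivity radius of $Y$ is at
least $3\epsilon$ at every point of $K$.
\end{lem}
\begin{proof}
The first claim holds since $\sqrt{\ell^2+a^2}\le L+2$ for $\abs a\le4b$.
Suppose that a shortest geodesic loop at $z\in K$ has length $l<6\epsilon$. It
is simple, and it misses the pants curves by the first claim. Hence it is
freely homotopic to an end of a pair of pants, and it lifts to a loop in some
$C\in\cyl$. The base point of the lift is not in $C(b)$, because it projects to
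$z$. Now \eqref{loop} gives $\sinh(l/2)\ge b/2$, which contradicts
$l<b/2\le1/4$.
\end{proof}

\subsection{The length spectrum}
\begin{lem}\label{lengths}
Let $\lambda_n\to\lambda_\infty$ in $\base$, and let $r>0$ not be the length of
a closed geodesic of $Y(\lambda_\infty)$. For large $n$, the essential
geodesics of length at most $r$ on $Y(\lambda_n)$ correspond bijectively to
those on $Y(\lambda_\infty)$, in such a way that the lengths converge.
\end{lem}
\begin{proof}
We use one $L$ for the whole sequence, and call an edge \emph{pinched} if
$\ell_\infty(d)=0$. For $n\le\infty$ let $M_n$ consist of the pairs of pants of
$Y(\lambda_n)$, glued along the unpinched edges only, and without funnels. Put
$\eta=be^{-r}$. Removing $\{\abs a<\eta\}$ from every pinched end leaves a
compact deformation retract $N_n$ of $M_n$.

An essential geodesic enters no funnel and is not contained in any $C(4b)$. If
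it meets $\{\abs a<\eta\}$ at a pinched edge $d$, its length is therefore at
least
\begin{equation*}
\int_\eta^{4b}\bigl(\ell_n(d)^2+a^2\bigr)^{-1/2}\dx a\longrightarrow r+\log4 .
\end{equation*}
So for large $n\le\infty$, all essential geodesics of length at most $r$ lie in
$N_n$.

Next, there are $\kappa_n$-bi-Lipschitz homeomorphisms $N_\infty\to N_n$ that
respect the pants decomposition, with $\kappa_n\to1$. Indeed, a pair of pants
is the double of a right-angled hexagon along three lines at mutual distances
$\ell_k/2$. In the hyperboloid model these lines have unit normals with
$\langle e_i,e_j\rangle=-\cosh(\ell_k/2)$ for $\{i,j,k\}=\{1,2,3\}$. The Gram
determinant is at most $-4$, so the $e_i$ can be chosen to converge as the
lengths converge in $[0,\infty)^3$. At a point $p$, the coordinate of the
$k$-th end is $\abs a=\abs{\det(p,e_i,e_j)}\,\ell_k/\sinh(\ell_k/2)$. Thus the
truncated hexagons that make up $N_n$ are bounded by convergent plane sections
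of the hyperboloid, which meet at right angles. They are the images of their
limits under diffeomorphisms that have constant speed on each side and tend to
the identity in $C^1$. We glue these maps, and absorb
$\tau_n(d)-\tau_\infty(d)$ at each unpinched edge by a shear of the collar.

Let $\alpha$ run through the unoriented primitive free homotopy classes of
$N_\infty\cong N_n$, other than those of pants curves and boundary curves. As
$M_n$ is complete with geodesic boundary, $\alpha$ contains exactly one closed
geodesic of $M_n$, and its length $\ell_n(\alpha)$ is minimal in the class. If
the smaller of $\ell_n(\alpha)$ and $\ell_\infty(\alpha)$ is at most $r$, its
geodesic lies in $N_n$ or $N_\infty$ and can be carried to the other surface.
The two lengths then differ by a factor of at most $\kappa_n$. Since only
finitely many $\ell_\infty(\alpha)$ are below $r+1$, and none equals $r$, the
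lemma follows.
\end{proof}

\section{The resolvent kernel on the diagonal}\label{resolvent}
Fix a compact subset $Q$ of $\re(s)>1/2$. We write $f\ll g$ if $\abs f$ is at
most $g$ times a constant that depends only on $L$ and $Q$. Put
\begin{equation*}
\delta(s)=\dist\bigl(s(1-s),[0,\infty)\bigr),\qquad
\Omega=\{\re(s)>1/2\}\setminus(1/2,1].
\end{equation*}
The domain $\Omega$ is connected, and $\delta$ is positive on it. All estimates
in this section refer to $s\in Q\cap\Omega$.

\subsection{Complete surfaces}
Let $X=\Gamma\backslash\IH$ be a complete hyperbolic surface. Its Laplacian
$\Delta\ge0$ is self-adjoint on the space of all $v\in L^2$ with
$\Delta v\in L^2$. The resolvent $R_X=(\Delta-s(1-s))^{-1}$ satisfies
\begin{equation}\label{norms}
\norm{R_X}\le1/\delta(s),\qquad\text{and}\qquad
\norm{R_C}\ll1\quad\text{for a cylinder $C$}.
\end{equation}
The second bound holds because $\Delta\ge1/4$ on $C$, by Hardy's inequality
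$\int\abs v^2\dx a\le4\int a^2\abs{\partial_av}^2\dx a$.

The kernel $G_X(z,w)$ of $R_X$ is symmetric. Off the diagonal it is smooth, and
holomorphic in $s\in\Omega$. For real $s>1$ it is the convergent series
$\sum_{\gamma\in\Gamma}g_s(\dist(z,\gamma w))$, where
\begin{equation}\label{free}
g_s(r)=\frac1{4\pi}\int_0^1\frac{(t(1-t))^{s-1}}{(t+\sinh^2(r/2))^{s}}\,\dx t
\end{equation}
gives the kernel of the plane for all $s\in\Omega$, see \cite{borthwick}. For
real $s>1$ we define a non-negative function on $X$ by
\begin{equation*}
\rho_X(z)=\sum_{\gamma\in\Gamma\setminus\{1\}}g_s(\dist(z,\gamma z)).
\end{equation*}

\begin{lem}\label{identity}
Let $X\to Y$ be a Riemannian covering of complete hyperbolic surfaces that is
injective on an open set $U$, which we regard as a subset of both. Let
$\psi\colon U\to[0,1]$ be smooth, with $\supp\psi$ closed in $X$ and in $Y$,
and with $\supp\dx\psi$ compact. If $\psi=1$ near $z$ and $s>1$, then
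\begin{equation}\label{compare}
\rho_X(z)-\rho_Y(z)=\int_{\supp\dx\psi}G_Y(z,w)\,[\Delta,\psi]_wG_X(w,z)\,\dx w .
\end{equation}
\end{lem}
\begin{proof}
Let $V$ be the interior of $\{\psi=1\}$, and let $f\in C_c^\infty(V)$. Then
$\psi R_Xf$ belongs to $L^2(Y)$, and $\Delta-s(1-s)$ maps it to
$f+[\Delta,\psi]R_Xf\in C_c^\infty(Y)$. Hence
\begin{equation*}
\psi R_Xf-R_Yf=R_Y[\Delta,\psi]R_Xf .
\end{equation*}
Compare the kernels on $V\times V$. On the left the terms $\gamma=1$ cancel, so
both sides are continuous, and \eqref{compare} is their value at $(z,z)$.
\end{proof}

\begin{lem}\label{square}
If the injectivity radius of $X$ at $w$ is at least $\epsilon$, then
\begin{equation*}
\int_{\dist(z,w)>\epsilon}\bigl(\abs{G_X(w,z)}^2+\abs{\nabla_wG_X(w,z)}^2\bigr)\,\dx z
\ll\norm{R_X}^2 .
\end{equation*}
\end{lem}
\begin{proof}
Let $f\in C_c^\infty(X)$ be supported in the domain of integration. Then
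$v=R_Xf$ solves $\Delta v=s(1-s)v$ on the disc $D$ of radius $\epsilon$ about
$w$, which is isometric to a fixed disc in $\IH$. The interior elliptic
estimate on that disc gives
\begin{equation*}
\abs{v(w)}+\abs{\nabla v(w)}\ll\norm v_{L^2(D)}\le\norm{R_X}\,\norm f_{L^2}.
\end{equation*}
Now $v(w)$ and $\nabla v(w)$ are the integrals of $f$ against $G_X(w,\cdot)$
and $\nabla_wG_X(w,\cdot)$, so the claim follows by duality.
\end{proof}

\subsection{Surfaces built from pairs of pants}
\begin{prop}\label{logder}
If all lengths $\ell(d)$ are at most $L$, then
\begin{equation*}
(\log\Zeta^*_\lambda)'(s)\ll m/\delta(s),\qquad s\in Q\cap\Omega .
\end{equation*}
\end{prop}
\begin{proof}
Both sides are additive over components, so let
$Y=Y(\lambda)=\Gamma\backslash\IH$ be connected. We begin with real $s>1$. Each
element of $\Gamma\setminus\{1\}$ lies in exactly one maximal cyclic subgroup,
and such a subgroup is its own normaliser. Sorting the terms of $\rho_Y$
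accordingly, we get
\begin{equation}\label{sort}
\rho_Y(z)=\sum_C\ \sum_{w\in C\text{ over }z}\rho_C(w),
\end{equation}
where $C$ runs through the cylinders of all unoriented primitive closed
geodesics and all cusps. For a geodesic of length $\ell$, the classical
hyperbolic orbital integral is \cite[prop.~3.3]{patterson}
\begin{equation*}
(2s-1)\int_C\rho_C=\sum_{k=1}^\infty\frac{\ell\,e^{-(s-1/2)k\ell}}{\sinh(k\ell/2)}
=(\log\Zeta_\ell)'(s).
\end{equation*}
Move the terms with $C\in\cyl$ and $w\in C(b)$ to the left of \eqref{sort}, and
integrate over $Y$. Since the remaining terms are positive, this yields
\begin{equation}\label{unfold}
\frac{(\log\Zeta^*_\lambda)'(s)}{2s-1}
+\sum_{C\in\cyl}\int_{C\setminus C(b)}\rho_C
=\int_K\rho_Y+\sum_{C\in\cyl}\int_{C(b)}(\rho_Y-\rho_C).
\end{equation}
We write each of the three kinds of integrals in a form that makes sense for
$s\in\Omega$, and estimate it there.

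\emph{The outer part of a cylinder.} Let $\sigma=\re(s)$. By \eqref{free} and
\eqref{loop} we have $g_s(d_k(a))\ll\abs{ka}^{-2\sigma}$. As $2\sigma>1$,
\begin{equation*}
\int_{C\setminus C(b)}\sum_{k\ne0}\abs{g_s(d_k(a))}\,\dx x\,\dx a
\ll\sum_{k=1}^\infty k^{-2\sigma}\int_b^\infty a^{-2\sigma}\dx a\ll1 .
\end{equation*}

\emph{The thick part.} For $z\in K$, lemma \ref{thick} allows us to use
\eqref{compare} with $X=\IH$ and $U$ the disc of radius $3\epsilon$ about $z$.
Here $\rho_\IH=0$. Let $\psi$ be a fixed function of the distance to $z$ that
passes from $1$ to $0$ between $\epsilon$ and $2\epsilon$. The $L^2$-norm of
$[\Delta,\psi]G_\IH(\cdot,z)$ depends neither on $z$ nor on $Y$, and it is
bounded on $Q$. By the Cauchy-Schwarz inequality and lemma \ref{square},
\begin{equation*}
\int_K\int\bigl|G_Y(z,w)\,[\Delta,\psi]_wG_\IH(w,z)\bigr|\,\dx w\,\dx z
\ll m\norm{R_Y}.
\end{equation*}

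\emph{Collars, cusps and funnels.} For $z\in C(b)$ we use \eqref{compare} with
$X=C$ and $U=C(4b)$. Let $\psi$ be $1$ on $C(2b)$, $0$ outside $C(3b)$, and a
fixed function of $\abs a$ in between. Then $A=\supp\dx\psi$ has area at most
$2b$. The coefficients of the first order operator $[\Delta,\psi]$ are $\ll1$,
since $\abs{\nabla\psi}^2=(\ell^2+a^2)\psi'^2$ and
$\Delta\psi=-((\ell^2+a^2)\psi')'$. By lemma \ref{thick}, each $w\in A$ has
injectivity radius greater than $\epsilon$ and distance greater than $\epsilon$
from $C(b)$, in $Y$ and hence also in $C$. We integrate over $z$ first, and
apply the Cauchy-Schwarz inequality and lemma \ref{square} to both kernels:
\begin{equation*}
\int_A\int_{C(b)}\bigl|G_Y(z,w)\,[\Delta,\psi]_wG_C(w,z)\bigr|\,\dx z\,\dx w
\ll\norm{R_Y}\,\norm{R_C}.
\end{equation*}

In all three cases we have bounded the $L^1$-norm of an integrand that is
holomorphic in $s\in\Omega$. The bounds are locally uniform, as $Q$ is
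arbitrary. So the integrals are holomorphic on $\Omega$, and \eqref{unfold},
written in terms of them, holds there by the identity theorem. The claim
follows from \eqref{norms}, $\#\cyl\le3m$ and $\delta(s)\ll1$.
\end{proof}

\section{Applications}\label{applications}
\subsection{Convergence of the Zeta function}
\begin{thm}\label{bound}
For $L>0$ and a compact subset $Q$ of $\re(s)>1/2$ there is $B=B(L,Q)$ such
that $\abs{\Zeta^*_\lambda}\le e^{Bm}$ on $Q$ whenever all lengths $\ell(d)$
are at most $L$.
\end{thm}
\begin{proof}
Choose a compact rectangle $Q'$ in $\re(s)>1/2$, with sides parallel to the
axes, that contains $Q$ and $2\pm i$ in its interior. For $\sigma+it\in Q'$
with $t>0$, we integrate the estimate of proposition \ref{logder} along the
polygon through $2$, $2+i$, $\sigma+i$ and $\sigma+it$. We have $\delta\ge1$ on
the first segment, and $\delta(s)\ge(2\re(s)-1)\abs{\im(s)}$ everywhere. The
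Euler product shows $0<\Zeta^*_\lambda(2)\le1$. Hence
\begin{equation*}
\log\abs{\Zeta^*_\lambda(\sigma+it)}\le B'm\bigl(1+\bigl|\log\abs t\bigr|\bigr)
\end{equation*}
with $B'=B'(L,Q')$, and the same holds for $t<0$. The left-hand side is
subharmonic on $\re(s)>1/2$. At a point of $Q$ it is therefore at most its mean
over a disc of fixed radius in $Q'$. Since $\log\abs t$ is integrable over
$Q'$, this mean is at most $Bm$.
\end{proof}

\begin{thm}\label{main}
If $\lambda_n\to\lambda_\infty$ in $\base$, then
$\Zeta^*_{\lambda_n}\to\Zeta^*_{\lambda_\infty}$ locally uniformly on
$\re(s)>1/2$.
\end{thm}
\begin{proof}
Fix a real $s>1$. For all $l>0$,
\begin{equation*}
0\le-\log\Zeta_l(s)=\sum_{k=1}^\infty\frac{2e^{-skl}}{k(1-e^{-kl})}
\le\frac1l\,(\log\Zeta_l)'(s).
\end{equation*}
So the essential geodesics longer than $r$ contribute at most
$r^{-1}(\log\Zeta^*_{\lambda_n})'(s)$ to $-\log\Zeta^*_{\lambda_n}(s)$. By
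proposition \ref{logder} this is $\mathrm O(1/r)$, uniformly in $n\le\infty$.
For $r$ as in lemma \ref{lengths}, the contribution of the other essential
geodesics converges to that for $\lambda_\infty$. Letting $r\to\infty$, we get
$\Zeta^*_{\lambda_n}(s)\to\Zeta^*_{\lambda_\infty}(s)$. The sequence is locally
bounded on $\re(s)>1/2$ by theorem \ref{bound}, and Vitali's theorem completes
the proof.
\end{proof}

To obtain the form stated in the introduction, complete the $c_i$ to a pants
decomposition. The Fenchel-Nielsen parameters then converge, except perhaps for
the twists along the $c_i$, which were never used. The factors
$\Zeta_{\ell_n(d)}$ of the unpinched curves converge locally uniformly, so they
may be put back.

\subsection{Small eigenvalues and the resolvent}
The order of the argument in \cite{schulze} can now be reversed. In this
subsection only, we use that the spectrum of $Y(\lambda)$ below $1/4$ consists
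of at most $m$ eigenvalues, counted with multiplicity \cite{bmm}. Let
$\mathcal N_\lambda(s)$ be the product of $\mu-s(1-s)$ over these eigenvalues
$\mu$. Part 1 below goes back to \cite{cc}. Part 2, which is Wolpert's first
conjecture, and part 3 are due to Schulze.

\begin{cor}
\begin{enumerate}
\item Let $\lambda_n\to\lambda_\infty$, and let $\mu_0<1/4$ not be an
eigenvalue of $Y(\lambda_\infty)$. Then the eigenvalues of $Y(\lambda_n)$ below
$\mu_0$ converge to those of $Y(\lambda_\infty)$, with multiplicities.
\item The function $\abs{\Zeta^*_\lambda(s)/\mathcal N_\lambda(s)}$ lies between
two positive constants on each compact subset of $\base\times\{\re(s)>1/2\}$.
\item For a degenerating sequence, identify $L^2(Y_n)$ unitarily with
$L^2(Y_\infty)$ by means of the area densities. Let
$t\in\IC\setminus[1/4,\infty)$ not be an eigenvalue of $Y_\infty$, and put
$R_n=(\Delta_n-t)^{-1}$. Then $\norm{\chi(R_n-R_\infty)}\to0$ for every
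$\chi\in C_c^\infty(Y_\infty)$.
\end{enumerate}
\end{cor}
\begin{proof}
Part 1 follows from theorem \ref{main} by Hurwitz's theorem.

For part 2, let $\lambda_n\to\lambda_\infty$. Along a subsequence, the number
of eigenvalues below $1/4$ is constant and each of them converges. By part 1,
$\mathcal N_{\lambda_n}\to(s-1/2)^{2k}\mathcal N_{\lambda_\infty}$, where $k$
of the eigenvalues tend to $1/4$. By the maximum principle, the holomorphic
functions $\Zeta^*_{\lambda_n}/\mathcal N_{\lambda_n}$ converge locally
uniformly, and their limit has no zeros. The bounds follow by compactness.

In part 3, the norms $\norm{R_n}$ are bounded for large $n$ by part 1. Let
$f_n\to f$ weakly in $L^2$. Every weak limit point $v$ of $R_nf_n$ is an
$L^2$-solution of $(\Delta_\infty-t)v=f$, so $v=R_\infty f$ by completeness of
$Y_\infty$. Interior estimates and Rellich's lemma show that $\chi R_nf_n$ and
$\chi R_\infty f_n$ both tend to $\chi R_\infty f$ in norm. As every bounded
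sequence has a weakly convergent subsequence, this proves the claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ams} C.~Anghel, S.~Moroianu and R.~Stan. Asymptotics of the Selberg
Zeta function on the spin moduli space. arXiv:2606.27152, 2026.

\bibitem{ajs} M.~Avdispahi\'c, J.~Jorgenson and L.~Smajlovi\'c. Asymptotic
behavior of the Selberg zeta functions for degenerating families of hyperbolic
manifolds. \emph{Comm. Math. Phys.} 310, 2012.

\bibitem{bmm} W.~Ballmann, H.~Matthiesen and S.~Mondal. Small eigenvalues of
surfaces of finite type. \emph{Compos. Math.} 153, 2017. arXiv:1506.06541.

\bibitem{borthwick} D.~Borthwick. \emph{Spectral theory of infinite-area
hyperbolic surfaces}. Birkh\"auser, second edition, 2016.

\bibitem{bjp} D.~Borthwick, C.~Judge and P.~A.~Perry. Selberg's zeta function
and the spectral geometry of geometrically finite hyperbolic surfaces.
\emph{Comment. Math. Helv.} 80:483--515, 2005.

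\bibitem{buser} P.~Buser. \emph{Geometry and spectra of compact Riemann
surfaces}. Birkh\"auser, 1992.

\bibitem{cc} B.~Colbois and G.~Courtois. Les valeurs propres inf\'erieures \`a
$1/4$ des surfaces de Riemann de petit rayon d'injectivit\'e. \emph{Comment.
Math. Helv.} 64:349--362, 1989.

\bibitem{domar} Y.~Domar. On the existence of a largest subharmonic minorant of
a given function. \emph{Ark. Mat.} 3:429--440, 1957.

\bibitem{freixas} G.~Freixas i Montplet. An arithmetic Riemann-Roch theorem for
pointed stable curves. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42, 2009.
arXiv:0710.3374.

\bibitem{guillope} L.~Guillop\'e. Fonctions z\^eta de Selberg et surfaces de
g\'eom\'etrie finie. \emph{Adv. Stud. Pure Math.} 21:33--70, 1992.

\bibitem{hejhal-book} D.~A.~Hejhal. \emph{The Selberg trace formula for
$\mathrm{PSL}(2,\IR)$, vol.~2}. Lecture Notes in Math. 1001, Springer, 1983.

\bibitem{hejhal} D.~A.~Hejhal. Regular $b$-groups, degenerating Riemann
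surfaces, and spectral theory. \emph{Mem. Amer. Math. Soc.} 88(437), 1990.

\bibitem{patterson} S.~J.~Patterson. The Selberg zeta-function of a Kleinian
group. In \emph{Number theory, trace formulas and discrete groups}, pages
409--441. Academic Press, 1989.

\bibitem{schulze} M.~Schulze. On the resolvent of the Laplacian on functions
for degenerating surfaces of finite geometry. \emph{J. Funct. Anal.}
236:120--160, 2006. arXiv:math/0410434.

\bibitem{stan} R.~Stan. The Selberg trace formula for spin Dirac operators on
degenerating hyperbolic surfaces. arXiv:2212.11793, 2022.

\bibitem{wolpert} S.~A.~Wolpert. Asymptotics of the spectrum and the Selberg
zeta function on the space of Riemann surfaces. \emph{Comm. Math. Phys.}
112:283--315, 1987.
\end{thebibliography}
\end{document}
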